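# $p$-band bosons in the cubic lattice: orbital order from quantum and thermal fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature phases of the $SU(3)$ exchange model for $p$-band bosons with one atom per site in the cubic lattice. Without transverse tunneling, its ground states are arbitrary stackings of orbitally polarized planes. We compute the free energy of a stacking fault and prove that fluctuations select uniform stacking. There are exactly three extremal periodic equilibrium states, polarized in $p_x$, $p_y$ or $p_z$, and no spiral order. This holds for all small $|t_\perp/t_\parallel|$ up to a temperature of order $t_\parallel^2/U$, across the crossover from quantum to thermal selection. The same conclusion is proved for the underlying Bose–Hubbard model, with an arbitrary fixed occupation cutoff, in deep lattices.

## I. Introduction

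Atoms in the excited bands of an optical lattice carry an orbital label whose interactions depend on the direction of the bond. Pinheiro [1] showed that the $p$-band Mott insulator with one boson per site realizes an anisotropic $SU(3)$ Heisenberg model. Its phases were left open. Spiral textures were suggested as a possibility, mainly for anisotropic lattices.

Related work includes mean-field studies of the three-orbital Bose–Hubbard model [2,3] and exchange models for two orbitals [4,5]. The classical limit of the $SU(3)$ model is the three-dimensional Potts compass model, which Mishra *et al.* [6] noted to be unsolved. Ahmed and Gehring [7] simulated it and described a phase of randomly stacked layers. We know of no earlier proof of order in either the classical or the quantum model.

The obstacle is that the classical ground states are infinitely degenerate. Bricmont and Slawny [8] treated thermal selection among such states in classical systems. Datta *et al.* [9] and Kotecký and Ueltschi [10] treated quantum selection at sufficiently low temperature. Here the quantum splitting is only of order $t_\perp^2/U$, far below the exchange energy $t_\parallel^2/U$. To cover the temperatures in between, both mechanisms must be controlled together.

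In this paper we do so, and thereby solve the bosonic model of Ref. [1] in the isotropic lattice at low temperature and weak transverse tunneling. We use the space-time contours of quantum Pirogov–Sinai theory [11] and sum over small defects first, as in Refs. [8,10]. The new ingredients are the fault free energy, computed uniformly in temperature, and a contour estimate that remains valid as this free energy tends to zero.

Section II defines the model. Section III gives the effective Hamiltonian and the theorems. Section IV computes the cost of a fault, and Sec. V proves long-range order. Section VI discusses experiments and the limits of the result. Two technical steps are in the appendices.

## II. Bosons in the $p$ band

Let $\alpha,\nu\in\{x,y,z\}$ label orbitals and $\sigma$ bond directions. Put $t=|t_\parallel|$ and $\epsilon=-t_\perp/t_\parallel\ge0$. On a bond along $\sigma$, let $\lambda_\sigma=1$ and $\lambda_\alpha=-\epsilon$ for $\alpha\ne\sigma$. The Hamiltonian is

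$$H=-t_\parallel\sum_{\sigma,\langle ij\rangle_\sigma}\sum_\alpha\lambda_\alpha\,(a^\dagger_{\alpha i}a_{\alpha j}+\text{h.c.})+\sum_i e_i, \tag{1}$$

$$e=\frac U2\sum_\alpha n_\alpha(n_\alpha-1)+\sum_{\alpha<\nu}\Big[2Vn_\alpha n_\nu+\frac V2(a_\alpha^{\dagger2}a_\nu^2+\text{h.c.})\Big]-\mu(n-1).$$

Here $U=U_{xx}$, $V=U_{xy}>0$ and $n=\sum_\alpha n_\alpha$. We allow at most $n_{\max}$ atoms per site, for any fixed $n_{\max}\ge2$.

The lowest two-atom interaction energy is $E_2=\min(2V,U-V)$. For $0<\mu<E_2$, the operator $e$ vanishes on one-atom states and is at least $\Delta=\min(\mu,E_2-\mu)$ on all others. We assume

$$1<r\equiv U/V<(3+\sqrt{33})/2\approx4.37 .$$

Harmonic wells have $r=3$. The pair $(r,\mu/V)$ ranges over a fixed compact subset of the allowed region. Constants may depend on this subset and on $n_{\max}$, but not on $t$, $\epsilon$, the inverse temperature $\beta$ or the volume.

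Gibbs states are the infinite-volume KMS states, or ground states if $\beta=\infty$. The translation-invariant ones minimize the free energy density [12]. The cubic group acts on the sites and permutes the orbitals as it permutes the axes.

## III. Effective Hamiltonian

### A. Closed form

Let $G$ be the inverse of the $3\times3$ matrix with diagonal entries $U$ and off-diagonal entries $V$. Second-order perturbation theory on a bond $b$ gives an operator $h_b$ with elements

$$\langle\nu\nu|h_b|\alpha\alpha\rangle=-4t^2\lambda_\alpha\lambda_\nu G_{\alpha\nu}$$

and, for $\alpha\neq\nu$,

$$\langle\alpha\nu|h_b|\alpha\nu\rangle=-\frac{t^2(\lambda_\alpha^2+\lambda_\nu^2)}{2V},\qquad \langle\nu\alpha|h_b|\alpha\nu\rangle=-\frac{t^2\lambda_\alpha\lambda_\nu}{V}.$$

Let $\pi_\alpha$ project on the state with a single atom, in orbital $\alpha$. The one-site terms sum to a constant, which leaves

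$$H_{\rm eff}=-\sum_{\sigma,\langle ij\rangle_\sigma}\Big[J\sum_\alpha\lambda_\alpha^2\pi_{\alpha i}\pi_{\alpha j}+\sum_{\alpha\ne\nu}\lambda_\alpha\lambda_\nu\Big(\frac{t^2}{V}|\nu\alpha\rangle\langle\alpha\nu|-qJ|\nu\nu\rangle\langle\alpha\alpha|\Big)\Big], \tag{2}$$

$$J=\frac{t^2}{V}\,\frac{6+3r-r^2}{(r-1)(r+2)}>0,\qquad q=\frac4{6+3r-r^2}.$$

This is the bosonic Hamiltonian of Ref. [1] for the isotropic lattice, rederived because the printed version contains misprints.

### B. Layered ground states

A site has *color* $\alpha$ if $\pi_\alpha=1$. It has color $*$ if it is not singly occupied, which cannot happen in (2). A bond along $\sigma$ is *broken* if exactly one of its ends has color $\sigma$. A site is *bad* if it has color $*$ or is an end of a broken bond.

If $\mathcal N$ counts the broken bonds, then up to a constant

$$H_{\rm eff}=\frac J2\mathcal N+\sum_bW_b,\qquad W_b=\epsilon W_b'+\epsilon^2W_b'' .$$

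The operator $W_b'$ changes the colors at both ends of $b$. Call a box *perfect* if it contains no $*$ and no broken bond.

**Lemma 1.** (i) A perfect box is *layered*: some color $\sigma$ is absent, and the color is constant on each plane normal to $\sigma$.

(ii) Every finite connected component of the set where two configurations differ contains a site that is bad in one of them.

*Proof.* (i) A site of color $\sigma$ lies on a full line of that color along $\sigma$. Suppose there were an $x$ line $(\cdot,y_1,z_1)$, a $y$ line $(x_2,\cdot,z_2)$ and a $z$ line $(x_3,y_3,\cdot)$. Any line through $(x_3,y_1,z_2)$ would meet one of these in a different direction, so that site could have no color. Hence one color, say $z$, is absent. An $x$ line and a $y$ line in the same horizontal plane would cross, so each such plane has one color.

(ii) Suppose the component has no bad site. At one of its sites, one configuration has color $\sigma$ and the other does not. Unbroken bonds pass this difference along the whole $\sigma$ line, contradicting finiteness. ∎

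Conversely, layered configurations have $\mathcal N=0$. At $\epsilon=0$ there are thus $3\cdot2^L-3$ ground states on a torus of side $L$. A *fault* is an interface between adjacent planes of different colors.

### C. The ordered phases

Define

$$u=e^{-\beta J},\qquad\theta=\max(u,\epsilon),\qquad f=\Big(1+\frac{q^2}3\Big)J\epsilon^2+\frac{u^4}{\beta}. \tag{3}$$

Lemma 3 will identify $f$ as the leading free energy of a fault per unit area.

**Theorem 1.** There is $\theta_0>0$ such that, for $0<\theta\le\theta_0$, the Hamiltonian (2) has translation-invariant Gibbs states $\omega_x,\omega_y,\omega_z$ with the following properties.

(a) They are permuted by the cubic group, and $\omega_\alpha(\pi_{\alpha i})\ge1-C\theta$. The on-site orbital density matrix is diagonal, so the orbital angular momentum vanishes.

(b) Their truncated correlations decay exponentially.

(c) Every periodic Gibbs state is a convex combination of them.

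**Theorem 2.** There is $c>0$ such that the same holds for the Bose–Hubbard Hamiltonian (1) if, in addition, $(t/V)^2\le cf/J$. In particular, $t/V\le\sqrt c\,\epsilon$ suffices.

Theorem 1 includes $\epsilon=0$ at positive temperature, and zero temperature at $\epsilon>0$. It excludes periodic stacking patterns and sublattice order. It also excludes incommensurate spirals, whose translation averages would have undamped oscillating correlations. For small $\beta J$ the Gibbs state of (2) is unique [12]. The ordering temperature therefore lies between two positive multiples of $J$, uniformly as $t_\perp\to0$.

We prove both theorems for Hamiltonians of the form

$$H'=H_0+\sum_Xv_X,\qquad H_0=\frac J2\mathcal N+\sum_ie_i,\qquad v_X=W_X+Y_X+R_X. \tag{4}$$

The sets $X$ are finite and connected, and $W_X=0$ unless $X$ is a bond. Let $P_X$ project on single occupancy throughout $X$, and let $Q_X=1-P_X$. We require $W_X=P_XW_XP_X$, $Y_X=Q_XY_XQ_X$, covariance under translations and the cubic group, $\Delta\ge10J$, and

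$$\sum_{X\ni0}\theta^{-|X|/4}\|Y_X\|<\frac\Delta2,\qquad\sum_{X\ni0}\theta^{-|X|/4}\|R_X\|<J\theta^{1/2},\qquad\sum_{X\ni0}\|R_X\|<c_0f. \tag{5}$$

The small constant $c_0$ is fixed in Lemma 3. The estimates below allow non-Hermitian $R_X$. Equation (2) is the case with no $*$ states and $Y=R=0$. Appendix B brings (1) to this form.

## IV. Free energy of a stacking fault

From now on $\theta$ is sufficiently small and $\beta<\infty$. We fix

$$K=10^4,\qquad\ell=10K,\qquad\rho=(K+1)\ell,\qquad\vartheta=\theta^{1/30}.$$

### A. Space-time histories

Take the octahedron $\Lambda=\{|i|_1\le L\}$. Freeze all sites outside it in color $\alpha$, and keep the $v_X$ with $X\subset\Lambda$.

Divide imaginary time into $M=\lfloor\beta J/\ln(1/\theta)\rfloor\ge1$ slices of length $h=\beta/M$, and put $\tau=hf$. Then

$$\theta^2<e^{-Jh}\le\theta,\qquad\theta^4\le\tau\le C\theta^2\ln(1/\theta),\qquad M\ge2\ \Rightarrow\ u\le\epsilon^2. \tag{6}$$

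By inclusion–exclusion, $e^{-hH'}=\sum_{A\subset\Lambda}T_A$, where

$$T_A=\sum_{B\subset A}(-1)^{|A\setminus B|}\exp\Big[-h\Big(H_0+\sum_{X\subset B}v_X\Big)\Big]. \tag{7}$$

The terms of $H_0$ that do not touch $A$ factor out. The remaining operator $T'_A$ factorizes over the connected components of $A$.

We bound it by the method of Ref. [13]. Replace $v_X$ by $\zeta^{|X|}v_X$. Then $T'_A$ vanishes to order $|A|$ at $\zeta=0$, since only Dyson terms whose supports cover $A$ survive. For $|\zeta|\le\theta^{-1/4}$, Eqs. (5) and (6) show that the $Y$ terms are bounded as forms by $\frac12\sum_{i\in A}e_i$. They also show that the $W$ and $R$ terms have total norm at most $|A|/h$. Each exponential thus has norm at most $e^{|A|}$, and the Schwarz lemma gives

$$\|T'_A\|\le(C\theta^{1/4})^{|A|}. \tag{8}$$

To generate observables, we insert the *sources* $(1+s_1O_1)(1+s_2O_2)$ in the trace. Here $\|O_k\|\le1$, the support $X_k$ is connected, and $|s_k|\le\theta^{|X_k|/4}$. In slice $0$, we multiply the term $B$ of (7) by the factors with $X_k\subset B$. Scaling $s_k$ by $\zeta^{|X_k|}$ shows that (8) still holds.

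Now insert color projectors between the slices. The partition function becomes a sum over *histories* $(\eta_m,A_m)_{m\in\mathbb Z_M}$, where the color configurations satisfy $\eta_{m+1}=\eta_m$ outside $A_m$. Points of $\mathbb Z^3\times\mathbb Z_M$ are called *cells*, and distances are in the maximum norm. A cell $(i,m)$ is *active* if $i\in A_m$. It is *excited* if it is active or if $i$ is bad in $\eta_m$.

Group the excited cells into *defects* by linking cells at distance at most $\ell$. The weight of a history is a product over its defects.

An active cell contributes $C\theta^{1/4}$ and accounts for at most seven excited cells, itself and its neighbors. Every other excited cell is either an inactive $*$, which contributes at most $\theta$, or an end of a broken bond that persists through the slice. Such a bond contributes $e^{-Jh/2}\le\theta^{1/2}$. The internal states of the $*$ sites give a bounded factor per cell. A defect with $n$ cells therefore has

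$$|\text{weight}|\le(C\theta^{1/28})^n. \tag{9}$$

Given the colors at infinity, the broken bonds determine the configuration, because the indicator of color $\sigma$ changes along a $\sigma$ line exactly at broken bonds. So a defect on a given set of $n$ cells has at most $C^n$ realizations, of total absolute weight at most $\vartheta^n$.

### B. Summing the small defects

A defect is *small* if it has at most $K$ cells, and *large* otherwise. The following lemma is proved in Appendix A.

**Lemma 2.** The small defects of a history can be removed by changing colors only within distance $2K$ of them. The result, its *skeleton*, is a history whose defects are the original large ones. The histories with a given skeleton are obtained, each once, by inserting small defects at distance greater than $\ell$ from each other and from the large defects. Each insertion depends only on the skeleton within distance $\ell$.

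We use the cluster expansion [14] in the following form. Consider polymers $\gamma$ supported on finite sets of $|\gamma|$ cells, which are incompatible when within distance $d$. Suppose that, for all cells $c$,

$$\sum_{\gamma\ni c}|w(\gamma)|e^{2a|\gamma|}\le\xi,\qquad(2d+1)^4\xi\le a.$$

Then the partition function in any finite region is nonzero, and its logarithm is a sum $\sum_{\mathcal C}\Phi(\mathcal C)$ over clusters. Each $\Phi(\mathcal C)$ is a combinatorial coefficient times a product of weights, and

$$\sum_{\mathcal C\ni c}|\Phi(\mathcal C)|e^{a\|\mathcal C\|}\le\xi, \tag{10}$$

where $\|\mathcal C\|$ adds the polymer sizes with multiplicity.

This applies to the small defects on any skeleton, with $e^a=\vartheta^{-1/3}$ and $\xi\le1$. Call a cluster *short* if $\|\mathcal C\|\le K$, and define

$$\varphi(c)=\sum_{\text{short }\mathcal C\ni c}\frac{\Phi(\mathcal C)}{|\operatorname{supp}\mathcal C|}.$$

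This quantity depends only on the skeleton within distance $\rho$ of $c$, and $|\varphi(c)|\le\vartheta^{1/3}$.

Let $\varphi^\nu(c)$ be its value on the uniform skeleton of color $\nu$. Away from the boundary and the sources, symmetry gives $\varphi^\nu(c)=\varphi_*$ for all three colors. The sources change $\sum_c\varphi(c)$ by at most $C\vartheta^{1/3}$ on any skeleton.

### C. The cost of a fault

Let $g$ be a time-independent configuration of $\mathbb Z^3$, layered along $z$, with $N<\infty$ faults. Without boundary or sources, $\varphi$ is a function $\varphi_g(z)$ of the height.

**Lemma 3.** Uniformly in $g$, as $\theta\to0$,

$$\sum_z[\varphi_g(z)-\varphi_*]=-N\tau\,[1+O(c_0)+o(1)]. \tag{11}$$

We fix $c_0$ so that the real part is at most $-N\tau/2$ for small $\theta$.

*Proof.* Only boundedly many short clusters contain a given cell. We split $\varphi$ into main and error terms, each a local, symmetry-covariant function of $g$. An error term cancels in (11) except within distance $\rho$ of a fault. It therefore suffices to bound it by $[O(c_0)+o(1)]\tau$ per cell.

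To evaluate the main terms, we place $g$ and its mirror image on a large torus. There $\sum_c\varphi(c)$ is just the sum of $\Phi$ over short clusters. We must show that each bond crossing a fault lowers this sum by $\tau$ per slice, to leading order.

*Reduction to (2).* By Duhamel's formula and (5), dropping $R$ changes each weight by $O(c_0\tau)$. The remaining terms cannot create a $*$ in a region that has none, or remove the last one. A defect containing a $*$ then contains one in every slice. Its weight is at most $Ce^{-\beta\Delta/2}\le Cu^5=o(\tau)$. On the other defects $Y$ acts as zero.

We now expand in $\epsilon$ at fixed $h$ and $\beta$. The first order vanishes, since a single $W'$ cannot return a configuration to itself. The third-order remainder is $O((\epsilon Jh)^3)=o(\tau)$.

*Second order.* A cluster that has a broken bond at all times carries a factor $u^{1/2}$. It contributes $O(\epsilon^2J^2h^2u^{1/2})=o(\tau)$, because $Jh\le\ln(1/u)$. By Lemma 1(ii), the other clusters consist of one diagonal $W''$, or of two $W'$ on the same bond, acting on $g$.

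Call a bond *aligned* if its ends have the same color and that color differs from the bond direction. The diagonal term gives $hJ\epsilon^2$ per slice on aligned bonds and zero on the others.

On $g$, the only nonzero matrix elements of $\epsilon W'$ are pair conversions, of modulus $qJ\epsilon$. An aligned bond has one such channel, and a fault bond has none. A bond whose ends have the color of its direction has two channels, but there is one such bond per site for every stacking.

Each conversion breaks six bonds, at energy $3J$. Conversions lasting at most $h$ give small defects, and longer ones contribute $O(\epsilon^2Jh\theta^3)$. Each channel therefore gives, per slice,

$$h\,(qJ\epsilon)^2\int_0^\infty e^{-3Js}\,ds=\frac{q^2}3\,hJ\epsilon^2$$

up to $o(\tau)$. A fault bond replaces an aligned bond, so it loses $(1+q^2/3)hJ\epsilon^2$.

*Order zero.* Consider a local modification $\eta$ of $g$. Each line of $g$ along $\sigma$ is either entirely of color $\sigma$ or free of it. The modified sites can thus be grouped in two ways. They form $m_1$ maximal *rods* of the new colors, each along its own axis. They also form $m_2$ maximal *gaps* in the original lines.

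Every rod and every gap has two broken bonds, so $\eta$ has weight $u^{m_1+m_2}\le u^2$. If $M\ge2$, Eq. (6) shows that these terms, and $u^4/M$, are $o(\tau)$.

Let $M=1$. Clusters of order at most $u^4$ have at most 16 cells and are short. Through that order, their sum equals $\ln\sum_\eta u^{m_1+m_2}$. A rod and a gap share at most one site, so at most $m_1m_2\le4$ sites are modified. On a torus of $n$ sites, the complete list is as follows.

| Modified sites | Weight | Number |
|---|---|---|
| one site | $u^2$ | $2n$ |
| a rod or a gap of length two | $u^3$ | $2n+4n$ |
| any other two sites | $u^4$ | $2n(n-1)-6n$ |
| a rod or a gap of length three | $u^4$ | $2n+8n$ |
| a corner, where a rod and a gap of length two meet | $u^4$ | $16n$ |
| a plaquette of two rods and two gaps | $u^4$ | one per aligned bond |

Only the last row depends on the stacking, since its two gaps must lie on adjacent parallel lines. Each fault bond thus lowers the logarithm by $u^4+O(u^5)$.

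The two losses add up to $\tau=(1+q^2/3)hJ\epsilon^2+u^4/M$, which proves (11). ∎

## V. Long-range order

### A. Contours

Let $\Psi(D)$ be the sum of $\Phi$ over the clusters with support $D$ that are not short. Put $[D]=\max(|D|,K)$. By (10), $|\Psi(D)|\le\vartheta^{[D]/3}$.

Expand the product $\prod_D[1+(e^{\Psi(D)}-1)]$. Each term of the partition function is now a skeleton together with a family of selected sets $D$. We call the large defects and the selected sets *heavy pieces*.

Mark the cells of the heavy pieces. Also mark the *fault cells*, whose color in the skeleton differs from that of a spatial neighbor. Take all cells within distance $2\rho$ of a marked cell. A *contour* $\Gamma$ is a connected component of this set, together with the data on it. Its size $|\Gamma|$ is its number of cells.

Each component of the complement of $\Gamma$ is bordered by a single color. To see this, take the lattice gradient of the color indicators and keep only its part inside $\Gamma$. This part is curl free. It has no circulation around the time circle, which can be moved to spatial infinity. It is therefore the gradient of a function that agrees with the indicators on and next to $\Gamma$, and is constant on each component of the complement.

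Thus $\Gamma$ has an outer color and finite *interiors* $I$ with colors $\nu(I)$. It extends to a skeleton in which it is the only contour. By Lemma 1(ii) it contains a heavy piece, and it is determined by its outer color and the data on its heavy pieces.

An interior with $\nu(I)\ne\alpha$ does not feel the boundary of $\Lambda$. Indeed, each of its border cells is the center of a box of radius $2\rho$ and color $\nu(I)$. Such a box lies in $\Lambda$, and $\Lambda$ is convex. We therefore need only contours of outer color $\alpha$ in $\Lambda$, and contours of any outer color in the bulk.

The weight $w(\Gamma)$ of a contour of outer color $\alpha$ is the product of its large-defect weights, its factors $e^{\Psi(D)}-1$, and

$$\exp\sum_{c\in\Gamma}[\varphi(c)-\varphi^\alpha(c)].$$

**Lemma 4.** With $a=\tau/(40\rho)$ and $\xi=\theta^{60}$, for every outer color and every cell $c$,

$$\sum_{\Gamma\ni c}|w(\Gamma)|\,e^{3a|\Gamma|}\le\xi/2. \tag{12}$$

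*Proof.* We first show that

$$|w(\Gamma)|\le e^{-4a|\Gamma|}\prod_{\text{heavy }D}(C\vartheta^{1/3})^{[D]}. \tag{13}$$

The sources cost a bounded factor, which we absorb in $C$. Call a cell *near* if it is within $20\rho$ of a heavy piece. There are at most $C\sum[D]$ near cells, each with a bounded contribution to the exponent.

Around any other cell of $\Gamma$, the box of radius $19\rho$ is perfect and time independent. It has a fault within distance $2\rho+1$ of the center, so by Lemma 1 it has a unique stacking axis.

Such a cell is far from the boundary. One side of the fault has a color other than $\alpha$, and the line of that color extends for at least $16\rho$ sites in both directions inside $\Lambda$. Since $\Lambda$ is an octahedron, the $\rho$-neighborhood of the cell lies in $\Lambda$.

Divide these cells into maximal runs along their stacking axes. For each run, read off the colors on the run and on $2\rho+1$ further sites at each end. Continue them as constants to obtain a layered $g$ with $N$ faults. The run has at most $(4\rho+2)N$ cells, and $\varphi=\varphi_g$ on it.

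If the cell after an end of the run is outside $\Gamma$, all terms of (11) beyond that end vanish. Otherwise that cell is near, and the omitted terms have a bounded sum. By Lemma 3, the real part of the exponent summed over the run is at most $-N\tau/2$, plus a constant for each end at a near cell. Summing over the runs gives (13).

It remains to count contours. The heavy pieces containing a given cell, with their data, have total weight at most $\vartheta^{K/4}$ in the product (13).

There is a walk from $c$ of at most $2|\Gamma|$ steps that visits every cell of $\Gamma$. Choose one cell in each heavy piece, and list these cells in order of first visit. Their successive distances, starting from $c$, sum to at most $2|\Gamma|$. The left side of (12) is therefore at most

$$\sum_{k\ge1}\Big(\vartheta^{K/4}\sum_{c'}e^{-a\,d(c,c')/2}\Big)^k\le Ca^{-4}\vartheta^{K/4}.$$

Since $a\ge\theta^4/C$ and $\vartheta^{K/4}\le\theta^{83}$, this is less than $\xi/2$. ∎

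### B. Construction of the three states

Let $Z^\nu(I)$ be the sum over contour configurations in a region $I$ with outer color $\nu$. Iterated resummation of the interiors [15] gives

$$Z^\alpha(I)=e^{\sum_{c\in I}\varphi^\alpha(c)}\sum_{\{\Gamma\}}\prod_\Gamma k(\Gamma),\qquad k(\Gamma)=w(\Gamma)\prod_{I'}\frac{Z^{\nu(I')}(I')}{Z^\alpha(I')}. \tag{14}$$

The sum runs over mutually non-adjacent contours of outer color $\alpha$, and $I'$ runs over the interiors of $\Gamma$. The same formula holds for the full partition function in $\Lambda$.

We claim that the denominators are nonzero and that the product of ratios has modulus at most $2e^{a|\Gamma|}$. Then (12) makes the cluster expansion applicable to (14).

First omit the sources and work in the bulk. Following Ref. [15], provisionally set $k(\Gamma)=0$ whenever the claim fails. For the truncated weights, (10) gives

$$\ln Z^\nu(I)=(\varphi_*+p)|I|+O(\xi|\partial I|),\qquad p=\sum_{\mathcal C\ni c}\frac{\Phi(\mathcal C)}{|\operatorname{supp}\mathcal C|}. \tag{15}$$

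The truncation respects the cubic group, so $p$ does not depend on $\nu$.

Now use induction on the *volume* of $\Gamma$, meaning $\Gamma$ together with its interiors. All contours inside an interior have smaller volume, so they are not truncated. Equation (15) then bounds the product of ratios by $e^{C\xi|\Gamma|}\le e^{a|\Gamma|}$. Hence no truncation occurs. Contours in $\Lambda$ obey the same bound, because their nontrivial ratios are bulk ratios.

To restore the sources, fix a cell $c_k\in X_k\times\{0\}$. The weight $k(\Gamma)$ depends on $s_k$ only if the volume of $\Gamma$ comes within $\rho$ of $c_k$. A cluster containing such a contour meets one of boundedly many spatial half-lines starting near $c_k$, within distance $\|\mathcal C\|$ of its start. By (10), these clusters satisfy

$$\sum|\Phi(\mathcal C)|\,e^{a\|\mathcal C\|/2}\le C\xi/a. \tag{16}$$

Repeating the induction, the sources change the logarithm of the product of ratios by at most $C\vartheta^{1/3}+C\xi/a<\ln2$. This proves the claim.

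Expectations and truncated correlations are derivatives of $\ln Z$ at $s_1=s_2=0$. A cluster that depends on a source and feels the boundary must span the distance between them. By (16) and Cauchy's estimate, expectations converge as $L\to\infty$. The limit $\omega_\alpha$ is a Gibbs state. It is given by the bulk expansion, so it is translation invariant and covariant under the cubic group.

A cluster that depends on both sources must likewise span the distance $d$ between their supports. Thus

$$|\omega_\alpha(O_1O_2)-\omega_\alpha(O_1)\omega_\alpha(O_2)|\le C\theta^{-(|X_1|+|X_2|)/4}e^{-ad/2}, \tag{17}$$

which proves (b).

For (a), take the single source $O_1=1-\pi_{\alpha0}$. The contours contribute at most $C\xi\theta^{-1/4}/a$ to its expectation. The short clusters contribute only if the origin has a color other than $\alpha$. The expansion used in Lemma 3 bounds their contribution by $C(\tau+u^2+\epsilon^2J^2h^2)$. Hence $\omega_\alpha(1-\pi_{\alpha0})\le\theta$.

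Finally, in both of our models the Hamiltonian and the boundary condition are invariant under each sign change $a_\nu\to-a_\nu$. The off-diagonal elements of the orbital density matrix therefore vanish.

### C. Absence of other phases

Let $\bar O$ be the average of a self-adjoint local observable over the cubic group. Add $\zeta$ times the sum of its translates to $R$. Conditions (5) still hold for small complex $\zeta$, and the expansions converge uniformly. The free energy density $F(\zeta)=-(\varphi_*+p)/h$ is therefore analytic near zero.

For any translation-invariant Gibbs state $\omega$, the variational principle gives $F(\zeta)\le F(0)+\zeta\,\omega(\bar O)$ for real $\zeta$. Hence $\omega(\bar O)=F'(0)$. All such states thus have the same average over the cubic group, namely $(\omega_x+\omega_y+\omega_z)/3$.

A periodic Gibbs state has this same average over the cubic group and finitely many translations. It is therefore bounded by a multiple of $\omega_x+\omega_y+\omega_z$. The three states are distinct by (a), and ergodic for every period lattice by (b). Uniqueness of the ergodic decomposition [12] gives (c).

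For $\epsilon>0$, all bounds are uniform as $\beta\to\infty$. Limits along a common subsequence are ground states satisfying (a) and (b). By Vitali's theorem, the ground-state energy density is analytic in $\zeta$, so the same argument gives (c). This proves Theorem 1 and, with Appendix B, Theorem 2. ∎

## VI. Experimental signatures and limits

For harmonic wells, $J=3t^2/5V$ and $q=2/3$, so

$$f=\frac{31}{45}\frac{t_\perp^2}{V}+k_BT\,e^{-12t_\parallel^2/(5Vk_BT)}.$$

The first term is quantum and the second thermal, and both favor uniform stacking.

For a lattice of depth $V_0\gg E_R$, the Mathieu asymptotics [16] give $\epsilon\simeq\frac18\sqrt{E_R/V_0}$ and $r\to3$. At fixed scattering length, $t/V$ is exponentially small in $\sqrt{V_0/E_R}$. The tunneling conditions of Theorem 2 thus hold in every sufficiently deep lattice.

Each pure phase has almost all atoms in one orbital, which the orbital-resolved detection of Ref. [1] would reveal. As a rough estimate, a sample of cross section $L^2$ needs $\beta fL^2\gg1$ to expel its faults. This would account for the random stacking seen on small lattices in Ref. [7].

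The thresholds in the proofs are far too small to certify a particular experiment. We do not locate the transition or determine its order. Anisotropic lattices, $s$-band impurities and decay out of the $p$ band are not covered. Neither are fermions, whose exchange has the opposite sign and an extensive classical degeneracy [17].

## VII. Conclusions

At low temperature and weak transverse tunneling, the $SU(3)$ model for $p$-band bosons in the cubic lattice is an orbital ferromagnet with exactly three pure periodic phases. The order is selected by the small fault free energy (3), yet it survives up to temperatures of the order of the full exchange energy. In deep lattices the same phases occur in the Bose–Hubbard model with all orders of tunneling included. The case $\epsilon=0$ also determines the low-temperature periodic states of the classical three-dimensional Potts compass model.

## Appendix A: Removing small defects

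*Filling a box.* Let $B^+$ be a box $B$ enlarged by two sites in every direction. Suppose the six overlapping slabs that form $B^+\setminus B$ are perfect. We show that the configuration on them extends to a perfect one on $B^+$.

If each slab has a single color, the overlaps make these colors equal, and we fill $B$ with that color.

Otherwise some slab contains a fault, say normal to $z$. By Lemma 1(i), the fault crosses that whole slab. Through the overlaps it crosses all four side slabs, which are therefore layered along $z$ with the same sequence of colors $x$ and $y$.

The top and bottom slabs are layered, and each of their coordinate planes meets a side slab. They therefore contain no color $z$, and they continue the same layers. We fill $B$ with these layers. The filling is unique by Lemma 1(ii).

*Proof of Lemma 2.* Fix a small defect and a time slice. Start with its bad sites as one-site boxes. Repeatedly replace two boxes at distance at most two by their bounding box; a similar merging is used in Ref. [10]. The sum of $\operatorname{diam}+2$ over the boxes never increases, so the final boxes have diameter at most $2K$.

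Their surrounding slabs contain no bad site and meet no other box, because other defects are farther than $\ell=10K$. Fill all the boxes, in every slice, and deactivate the cells of the defect. This removes its bad sites and creates no new ones.

Near the removed defect, two successive configurations now differ on a finite set with no bad site, separated from all other differences. By Lemma 1(ii) this set is empty, so the result is a valid history.

The color outside $\Lambda$ remains $\alpha$. Any other color there would continue along a half-line outside the convex set $\Lambda$ and leave the filled boxes, which is impossible.

All these operations take place within distance $2K+3$ of the defect. Different small defects can thus be removed and inserted independently, without affecting the weights of the others. ∎

## Appendix B: Eliminating the tunneling

We use the local unitary transformation of Ref. [9]. Put $\delta=t/V$. The hypothesis of Theorem 2 gives $\delta\le\theta$ for small $c$, and hence $\Delta\ge10J$.

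Let $S=S_1+S_2+S_3$, with $S_k$ of order $k$ in the tunneling. Expand $e^SHe^{-S}$ in nested commutators. Denote the terms of order $k$, other than $[S_k,\sum_ie_i]$, by $\sum_XB_{k,X}$. Here $X$ is the union of the $k$ bonds involved, so it is connected and $|X|\le k+1$. For $k=1,2,3$ in turn, choose

$$S_k=\sum_X\Big[\Big(\sum_{i\in X}e_i\Big)^{-1}Q_XB_{k,X}P_X-\text{h.c.}\Big].$$

The inverse acts on the range of $Q_X$ and has norm at most $1/\Delta$. This choice cancels the blocks between $P_X$ and $Q_X$ through third order. We put the blocks $Q_XB_{k,X}Q_X$ into $Y$.

The blocks $P_XB_{k,X}P_X$ vanish for odd $k$, because each hop changes the parity of the atom number on one sublattice. For $k=2$ they vanish unless both hops are on the same bond, where they equal $h_b$.

The sum $\sum_bP_bh_bP_b$ differs from $\frac J2\mathcal N+\sum_bW_b$ by a constant and by terms $Q_i$ and $\pi_{\alpha i}Q_j$ with coefficients $O(J)$. These also go into $Y$. All terms of order $k\ge4$ go into $R$.

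An $n$-fold commutator with $S$ has at most $C^nn!$ terms containing a given site, and it comes with the coefficient $1/n!$. The terms of order $k$ containing a given site therefore have total norm at most $V(C\delta)^k$. The three sums in (5) are then bounded, respectively, by

$$CV\delta\theta^{-1/2},\qquad CJ\delta^2\theta^{-5/4},\qquad CJ\delta^2 .$$

They satisfy (5) when $\delta\le\theta$ is small and $\delta^2\le cf/J$ with $c$ small.

Conjugation by $e^S$ is an automorphism of the quasi-local algebra that commutes with all the symmetries used. It maps the Gibbs states of $H'$ bijectively to those of $H$, and it changes $\pi_{\alpha i}$ by $O(\delta)$.

It maps a local observable $O$ to a series whose terms of order $k$ involve at most $k$ additional sites and have total norm at most $C_O(C\delta)^k$. Since $C\delta\theta^{-1/4}\ll1$, Eq. (17) can be summed over this series. Properties (a)–(c) thus pass to $H$.
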